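\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\epsp}{\varepsilon_{\mathrm p}}
\newcommand{\Ve}{V_{\mathrm e}}
\newcommand{\Vp}{V_{\mathrm p}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

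\title{Riesz bases of Floquet modes in semi-infinite periodic waveguides:
the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Helmholtz equation in a half-cylinder $(0,\infty)\times\Sigma$,
$\Sigma\subset\R^d$, with a bounded coefficient which is periodic along the axis.
For $d=1$, Hohage and Soussi proved that the outgoing solutions have a Riesz basis
of Floquet modes. We show that for a real coefficient and any bounded cross section
of dimension $d\le3$ the Floquet modes, bracketed by their decay rates, form a Riesz
basis with parentheses. The range is sharp: for every $d\ge4$ there is a waveguide
whose modes are complete, but do not form a basis for any ordering and bracketing.
For $d=1$ we remove the symmetry assumption made by Hohage and Soussi for periodic
and antiperiodic lateral conditions, using brackets of size two. These brackets are
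necessary, and the translation operator can have infinitely many Jordan blocks of
size two.
\end{abstract}

\begin{keyword}
periodic waveguide \sep Floquet theory \sep Riesz basis with parentheses
\sep translation operator
\MSC 35P10 \sep 35J05 \sep 47A56 \sep 78A50
\end{keyword}

\end{frontmatter}

\section{Introduction}
Waves in a locally perturbed periodic medium are often computed by cutting out the
perturbation and replacing the periodic exterior by an exact boundary condition.
In a waveguide this condition is determined by the operator which translates
outgoing solutions by one period, and the root vectors of this operator are the
Floquet modes. Joly, Li and Fliss \cite{JLF} based a numerical method on the
translation operator and raised the question of its Jordan form. The operator is
compact but not normal, so it is not evident that solutions can be expanded in modes.

Hohage and Soussi \cite[Theorem 2.2]{HS} answered the question for planar strips.
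They found a Riesz basis of Floquet modes in which the translation operator is a
Jordan matrix with finitely many nontrivial blocks. For periodic and antiperiodic
lateral conditions they assumed that the medium has a reflection symmetry, and they
left open what happens without it \cite[Appendix C]{HS}. Zhang \cite{Zhang} later
used residues to decompose limiting absorption solutions into modes, again in a
planar strip.

The proof in \cite{HS} pairs each mode with a mode of the empty guide. This works
because the decay rates of an empty strip are uniformly separated. For a cross
section of dimension $d$ their mean spacing near $\nu$ is of order $\nu^{1-d}$,
whereas the medium moves them by about $\nu^{-1}$. The pairing is therefore lost in
every three-dimensional waveguide. The purpose of this paper is to determine in which
dimensions the expansion nevertheless holds. We prove that it converges
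unconditionally, after bracketing, for all cross sections if $d\le3$, and that it
can fail for every bracketing if $d\ge4$. We also settle the planar case left open
in \cite{HS}.

Several of our tools are classical. Completeness of Floquet solutions in cylinders
is treated at length by Kuchment \cite{Kuchment}. Our completeness statement is of
this type and follows the method of Keldysh, together with the estimate of Thomas
\cite{Thomas} for complex quasi momenta. Bases with parentheses are familiar from the
theorem of Markus and Matsaev, see \cite{Markus,Shkalikov}, and see \cite{MS} for
recent results on separated multiple eigenvalues. We borrow the artificial spectral
gap and the determinant estimate of Markus and Matsaev. For a bounded perturbation of
the Laplacian their theorem covers $d\le2$. Here one more dimension is gained, because
the axial mean of a real coefficient is a self-adjoint perturbation and the
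oscillating part acts only in second order. The counterexamples use nearly parallel
pairs of modes, which are also what destroys the basis property of Hill operators with
complex potentials \cite{GT}, and a domain made of rooms and passages as in \cite{HSS}.

The results are stated in \S\ref{sec:problem}. Section \ref{sec:prelim} contains
preliminaries and ends with an outline of the proof of the main theorem, which
occupies \S\S\ref{sec:estimates}--\ref{sec:proof}. The counterexamples are
constructed in \S\S\ref{sec:parallel}--\ref{sec:quasi}.

\section{Statement of the problem and the main results}\label{sec:problem}
Let $\Sigma\subset\R^d$ be bounded and open, and write $(t,x)$ for the points of
$\R\times\Sigma$. We consider
\begin{equation}\label{eq:pde}
\Delta v+\omega^2\epsp v=0\qquad\text{in }(0,\infty)\times\Sigma,
\end{equation}
where $\omega>0$ and $\epsp\in L^\infty(\R\times\Sigma)$ has period $1$ in $t$.
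Complex values are allowed unless stated otherwise. We put $W:=\omega^2\epsp$.
On the lateral boundary we impose one of the following:
\begin{itemize}
\item Dirichlet conditions, with no regularity assumption on $\Sigma$;
\item Neumann or mixed Dirichlet--Neumann conditions, if $\Sigma$ is Lipschitz;
\item quasi-periodic conditions, if $\Sigma$ is a box. For $\Sigma=(0,L)$ they
require that $v$ and $\partial_xv$ at $x=L$ equal $e^{i\beta}$ times their values at
$x=0$, where $\beta\in[0,2\pi)$.
\end{itemize}
Let $A\ge0$ be the corresponding self-adjoint realization of $-\Delta_x$ in
$H:=L^2(\Sigma)$. In each case $A$ has compact resolvent and
\begin{equation}\label{eq:weyl}
\#\{\text{eigenvalues of $A$ in }[0,\lambda]\}\le C(1+\lambda)^{d/2}.
\end{equation}
Let $H^s$ be the scale of spaces with norms $\|(1+A)^{s/2}\cdot\|$, and let
\[
X:=L^2((0,\infty);H^1)\cap H^1((0,\infty);H),\qquad
\|v\|_X^2:=\int_0^\infty\!\!\int_\Sigma|v|^2+|\nabla v|^2 .
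\]
A \emph{solution} is a function which is of class $X$ on bounded $t$-intervals and
satisfies $\partial_t^2v=(A-W)v$ weakly. The translation operator is
$(\cT v)(t,x):=v(t+1,x)$.

\begin{definition}
A \emph{Floquet mode} with \emph{exponent} $z\in\C$ is a nonzero solution
$e^{-zt}\sum_{j=0}^mt^ju_j(t,x)$ in which the $u_j$ have period $1$ in $t$.
Its \emph{decay rate} is $\Re z$. If $m=0$ we call it an \emph{eigenmode}.
\end{definition}

The exponent is defined modulo $2\pi i$, and $iz$ is the quasi momentum of \cite{HS}.
Let $\Ve$ be the closed subspace of solutions in $X$. The modes with decay rate $0$
span a finite-dimensional space. A radiation condition selects a $\cT$-invariant
subspace $\Vp$ of it, see \cite{FJ,HS,NP}. Our results hold for every choice of
$\Vp$. We give $\Vp$ any Hilbert norm and define the space of outgoing solutions as
the orthogonal sum
\[
V:=\Ve\oplus\Vp .
\]
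A boundary condition at $t=0$ is given by a trace
$\tau v=\theta_{\rm D}v(0,\cdot)+\theta_{\rm N}\partial_tv(0,\cdot)$. It takes values
in $H^\tau:=H^{1/2}$ if $\theta_{\rm N}=0$ and in $H^\tau:=H^{-1/2}$ otherwise. The
boundary value problem is \emph{well posed} if $\tau:V\to H^\tau$ is an isomorphism.
In that case $\mathcal R:=\tau\cT\tau^{-1}$ is the monodromy operator.

\begin{definition}
A sequence of finite-dimensional subspaces $V_k$ of a Hilbert space is a \emph{basis
with parentheses} if every vector has a unique convergent expansion $v=\sum_kv_k$ with
$v_k\in V_k$. It is a \emph{Riesz basis with parentheses} if in addition
$C^{-1}\|v\|^2\le\sum_k\|v_k\|^2\le C\|v\|^2$.
\end{definition}

Given $0=\nu_0<\nu_1<\nu_2<\cdots\to\infty$, we put
\begin{equation}\label{eq:blocks}
V_k:=\operatorname{span}\{\text{Floquet modes in $V$ with decay rate in }
[\nu_k,\nu_{k+1})\},\qquad k\ge0 .
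\end{equation}
These spaces are $\cT$-invariant and of finite dimension. Our main result is the
following.

\begin{theorem}\label{theo:main}
\begin{enumerate}
\item For every $d$ the Floquet modes in $V$ span a dense subspace of $V$.
\item Assume that $d\le3$ and $\epsp$ is real, or that $d\le2$. Then the $\nu_k$ can
be chosen such that \eqref{eq:blocks} is a Riesz basis with parentheses of $V$. In
particular, $\cT$ is similar to an orthogonal sum of finite matrices. For $k\ge1$ one
can achieve $\nu_{k+1}\le3\nu_k$, and even $\nu_{k+1}\le\nu_k+2$ if $d\le2$ and
$\epsp$ is real.
\item Let $\Sigma=(0,L)$. Then there is a Riesz basis with parentheses
\eqref{eq:blocks} such that, for all large $k$, $\dim V_k=2$ for quasi-periodic
conditions with $\beta\in\{0,\pi\}$ and $\dim V_k=1$ for all other lateral conditions.
\item If the problem is well posed for $\tau$, the same statements hold with $H^\tau$,
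$\tau V_k$ and $\mathcal R$ in place of $V$, $V_k$ and $\cT$.
\end{enumerate}
\end{theorem}

Part 2 covers all three-dimensional waveguides of the form \eqref{eq:pde}, with or
without absorption. If the $V_k$ in part 3 are eventually one-dimensional, we recover
\cite[Theorem 2.2]{HS} by choosing Jordan bases in the remaining ones. The symmetric
case with $\beta\in\{0,\pi\}$ reduces to this one by separating even and odd functions,
as in \cite{HS}. The next theorem shows that neither the bound $d\le3$ nor the brackets
in part 3 can be dropped.

\begin{theorem}\label{theo:sharp}
Let $\omega>0$. In each of the following statements $\epsp$ can be chosen real,
continuous and arbitrarily close to $1$ in the uniform norm.
\begin{enumerate}
\item For every $d\ge4$ there are a bounded connected open set $\Sigma\subset\R^d$ and
a coefficient $\epsp$ such that, for Dirichlet conditions, $V$ has no basis with
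parentheses whose members are spanned by Floquet modes.
\item For $\Sigma=(0,L)$ and $\beta\in\{0,\pi\}$ there is a coefficient $\epsp$ such
that $\cT$ has infinitely many Jordan blocks of size $2$, and $V$ has no Schauder basis
of Floquet modes.
\item For $d\ge6$ and $\Sigma=(0,2\pi)^d$ there are quasi-periodic conditions and a
coefficient $\epsp$ such that the spectral projection of $\cT$ onto the modes with
decay rate below $\nu$ has norm tending to infinity as $\nu\to\infty$. Hence
\eqref{eq:blocks} is never a basis with parentheses.
\end{enumerate}
\end{theorem}

The cross section in part 1 has an irregular boundary. Part 3 shows that expansions
ordered by decay rates can also fail for a flat cross section. We do not know whether
they can fail for smooth cross sections of dimension $4$ or $5$.

\begin{remark}
Theorem \ref{theo:main} needs no sign condition on $W$. It therefore extends to
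$\nabla\cdot(a\nabla v)+Wv=0$ with Dirichlet conditions, if $a$ is a periodic scalar
function with $\inf a>0$ and bounded derivatives up to order two. Indeed,
$v\mapsto\sqrt a\,v$ commutes with $\cT$ and leads to \eqref{eq:pde} with $W$ replaced
by $W/a-\Delta\sqrt a/\sqrt a$. Discontinuous $a$ are not covered.
\end{remark}

\section{Preliminaries and outline of the proof}\label{sec:prelim}
Positive constants $c,C$ may change from line to line.

\subsection{Cauchy data}
Let $W_0:=\int_0^1W(t,\cdot)\,dt$ and
\[
A_0:=A-\Re W_0,\qquad Q:=W-\Re W_0 .
\]
Let $(\psi_n)$ be an orthonormal basis of eigenfunctions of $A_0$, with eigenvalues
$\lambda_n$, and put $\kappa_n:=\max(\lambda_n,1)^{1/2}$. By the min-max principle the
$\lambda_n$ differ from the eigenvalues of $A$ by at most $\|W\|_\infty$. Hence at most
$C\nu^d$ of the $\kappa_n$ lie below $\nu$. On $\bH:=H^{1/2}\times H^{-1/2}$ we use the
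equivalent norm
\[
\|f\|^2:=\sum_n|f|_n^2,\qquad |f|_n^2:=\kappa_n|f_{0n}|^2+\kappa_n^{-1}|f_{1n}|^2,
\]
where $f=(f_0,f_1)$ and $f_{in}=\langle f_i,\psi_n\rangle$. By the trace theorem
\cite[Chapter 1]{LM}, the map $\cC v:=(v(0),\partial_tv(0))$ is bounded from $\Ve$ to
$\bH$.

\subsection{Floquet modes and characteristic values}\label{sec:charval}
Let $\TT:=\R/\Z$ and $\cH:=L^2(\TT;H)$. On $H^2(\TT;H)\cap L^2(\TT;H^2)$ define
\[
B_0(z):=-(\partial_t-z)^2+A_0,\qquad B(z):=B_0(z)-Q .
\]
In the basis $e^{2\pi imt}\psi_n$ the operator $B_0(z)$ is diagonal, with entries
\[
D_{mn}(z):=\lambda_n-z_m^2,\qquad z_m:=z-2\pi im .
\]
We always write $z=\nu+iy$. Taking imaginary parts gives
\begin{equation}\label{eq:thomas}
|D_{mn}(z)|\ge2|\nu|\,|y-2\pi m| .
\end{equation}
Thus the holomorphic Fredholm family $B(z)$ is invertible for $y=\pi$ and large $\nu$,
and $B(z)^{-1}$ is meromorphic in $\C$. Its poles are the \emph{characteristic values}
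of $B$. We use the following standard facts about their multiplicities.
\begin{itemize}
\item[(F1)] The number of characteristic values of a holomorphic Fredholm family inside
a simple closed contour, counted with multiplicity, is constant under norm continuous
deformations which keep the family invertible on the contour \cite{GS}.
\item[(F2)] Multiplicities are unchanged by multiplication with invertible holomorphic
families, and hence by passing to a Schur complement. For a matrix function they are
the orders of the zeros of the determinant \cite{GS}.
\item[(F3)] The multiplicity of $z_0$ for $B$ is the dimension of the span of the
Floquet modes with exponent $z_0$. This span consists of the residues at $z_0$ of
$e^{-zt}B(z)^{-1}F(z)$, with $F$ an $\cH$-valued polynomial. This is the algebraic
correspondence between modes and Jordan chains, see \cite[\S3.4]{NP} and
\cite[Proposition 3.5]{HS}.
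\end{itemize}

\subsection{The resolvent of the translation operator}
Define $J(z):\bH\to\cH$ and $\tilde J(z):\cH\to\bH$ through their coefficients by
\[
(Jf)_{mn}:=\frac{z_mf_{0n}-f_{1n}}{D_{mn}},\qquad
(\tilde JF)_n:=\sum_m\frac{F_{mn}}{D_{mn}}\,(1,-z_m).
\]
Thus $\tilde JF$ is the pair of Cauchy data of $e^{-zt}B_0^{-1}F$ at $t=0$. For $z$ in a
compact set we have $|D_{mn}|\ge c(m^2+\kappa_n^2)$ with finitely many exceptions, so
$J$ and $\tilde J$ are meromorphic families of bounded operators. Let $M_n$ be the
matrix which propagates the Cauchy data of $w''=\lambda_nw$ from $0$ to $1$, and put
\begin{equation}\label{eq:G}
\begin{gathered}
\cG_0(z):=\bigoplus_n(I-e^zM_n)^{-1},\qquad T(z):=(I-QB_0(z)^{-1})^{-1}Q,\\
\cG:=\cG_0+\tilde JTJ .
\end{gathered}
\end{equation}
If $\lambda_n\ge1$, the vectors $(1,\mp\kappa_n)$ are orthogonal for $|\cdot|_n$, and in
this basis the $n$th block of $\cG_0$ is
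\begin{equation}\label{eq:G0}
\operatorname{diag}\big((1-e^{z-\kappa_n})^{-1},\,(1-e^{z+\kappa_n})^{-1}\big).
\end{equation}
The finitely many other blocks are $O(e^{-\nu})$ as $\nu\to\infty$.

\begin{lemma}\label{lemm:resolvent}
The norms $\|v\|_X$ and $\|\cC v\|$ are equivalent on $\Ve$. The operator $\cT$ is
compact on $\Ve$, and its root vectors for a nonzero eigenvalue $e^{-z}$ are the Floquet
modes with exponent $z$, where $\Re z>0$. Moreover,
\begin{equation}\label{eq:resolvent}
\cC(I-e^z\cT)^{-1}=\cG(z)\,\cC\qquad\text{on }\Ve .
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in\Ve$ and $f=\cC v$. For $\nu<0$ consider the one-sided Floquet transform
\[
\hat v(z,t):=\sum_{j\ge0}e^{z(t+j)}v(t+j)=e^{zt}\big((I-e^z\cT)^{-1}v\big)(t),
\qquad0<t<1 .
\]
Its $m$th Fourier coefficient is $\int_0^\infty e^{z_mt}v(t)\,dt$. Two integrations by
parts give $\hat v=Jf+B_0^{-1}Q\hat v$, and therefore
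\begin{equation}\label{eq:vhat}
\hat v=Jf+B_0^{-1}TJf .
\end{equation}
The same integrations by parts on $(0,1)$ show that the $n$th component of $e^{-zt}Jf$
is the solution of $w''=\lambda_nw$ with Cauchy data
$(I-e^zM_n)^{-1}(f_{0n},f_{1n})$ at $0$. This proves \eqref{eq:resolvent} for $\nu<0$.

Formula \eqref{eq:vhat} continues $\hat v$ meromorphically. Parseval's identity
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\|\hat v(\nu+iy)\|^2dy=\int_0^\infty e^{2\nu t}\|v(t)\|^2dt
\]
shows, as $\nu\uparrow0$, that $\hat v$ has no pole on the imaginary axis. Choose
$\delta>0$ such that the operators in \eqref{eq:vhat} have no pole with
$0<\nu\le\delta$ and $|y|\le\pi$. The power series in $e^z$ which defines
$e^{-zt}\hat v$ then converges for $\nu\le\delta$. Parseval's identity at $\nu=\delta$
gives $\|v\|_{L^2}\le C\|f\|$. Green's formula
\[
\int_0^\infty\!\!\int_\Sigma|\nabla v|^2-W|v|^2=-\langle f_1,f_0\rangle
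\]
now yields $\|v\|_X\le C\|f\|$.

For $\chi\in C_c^\infty((0,\infty))$ we have $(1-\partial_t^2+A)(\chi v)\in L^2(\R;H)$,
so $\chi v\in H^2(\R;H)\cap L^2(\R;H^2)$. Hence $\cC\cT$ is bounded from $\Ve$ into
$H^{3/2}\times H^{1/2}$, and $\cT$ is compact. Identity \eqref{eq:resolvent} extends to
all $z$ as an identity of meromorphic functions. The eigenvalues of $\cT$ lie in the
open unit disc because $\cT^jv\to0$. On the root space of $e^{-z}$ write
$\cT=e^{-\Lambda}$ with $\Lambda-z$ nilpotent. The operator
$v\mapsto(e^{t\Lambda}v)(t)$ is periodic in $t$ and maps $e^{-t\Lambda}v$ to $v(t)$, so
$v$ is a Floquet mode. The converse is clear.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{theo:main}}
By Lemma \ref{lemm:resolvent}, the spectral projections of $\cT$ are contour integrals
of $\cG$. We compare them with the corresponding integrals of $\cG_0$, which are
orthogonal projections.
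\begin{itemize}
\item In \S\ref{sec:estimates} we eliminate the Fourier modes $m\ne0$. For real $W$ what
remains is $A_0-z^2+O(1/\nu)$, so the exponents lie within $O(\nu^{-2})$ of the
$\kappa_n$. This does not exceed the order of their mean spacing if $d\le3$, and we can
find vertical segments on which the resolvent is under control.
\item In \S\ref{sec:projections} we sum the differences of the two families of
projections, and we prove completeness.
\item In \S\ref{sec:proof} we choose the segments and conclude.
\end{itemize}

\section{Estimates of the resolvent}\label{sec:estimates}
We work in the half-strip $\Omega:=\{\nu+iy:\nu\ge\nu_*,\ |y|\le\pi\}$ with $\nu_*$ large.

\subsection{Reduction to the cross section}
Let $\Pi_0:\cH\to H\subset\cH$ be the mean value in $t$, and let $\Pi_1:=I-\Pi_0$. By
\eqref{eq:thomas}, $G_1:=B_0^{-1}\Pi_1$ is holomorphic on $\Omega$ with norm at most
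$1/(2\pi\nu)$. Hence
\[
T_1:=(I-QG_1)^{-1}Q=Q+O(1/\nu)
\]
is holomorphic on $\Omega$. We define operators in $H$ by
\[
E(z):=\Pi_0T_1(z)\Pi_0,\qquad S(z):=A_0-z^2-E(z).
\]
Put $p:=1$ if $W$ is real and $p:=0$ otherwise. Since $\Pi_0Q\Pi_0=i\Im W_0$, there is
$C_1\ge1$ with
\begin{equation}\label{eq:E}
\|E(z)\|\le\eta=\eta(\nu):=C_1\nu^{-p}.
\end{equation}
The factorization $I-QB_0^{-1}=(I-QG_1)(I-T_1(A_0-z^2)^{-1}\Pi_0)$ gives
\begin{equation}\label{eq:T}
T=T_1+T_1S^{-1}\Pi_0T_1 .
\end{equation}
As $A_0$ is self-adjoint and $|\Im z^2|=2\nu|y|$, we also have
\begin{equation}\label{eq:offaxis}
\|S(z)^{-1}\|\le\frac1{\nu|y|}\qquad\text{if }\nu|y|\ge\eta .
\end{equation}

\begin{lemma}\label{lemm:J}
For $z\in\Omega\setminus\{\kappa_n\}_n$ and $f\in\bH$ let
$a_f(z)^2:=\sum_n\kappa_n^{-1}|\kappa_n-z|^{-2}|f|_n^2$. Then
\[
\|\Pi_0Jf\|+\|\Pi_0\tilde J^*f\|\le Ca_f(z),\qquad
\|\Pi_1Jf\|+\|\Pi_1\tilde J^*f\|\le C\nu^{-1/2}\|f\| .
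\]
The families $\Pi_1J$ and $\tilde J\Pi_1$ are holomorphic on all of $\Omega$.
\end{lemma}

\begin{proof}
We have $|D_{mn}|\ge c\,|\kappa_n-z_m|(\kappa_n+|z_m|)$. For $\lambda_n\ge1$ this follows
from $\Re z_m>0$, and for the other $n$ both sides are comparable to $|z_m|^2$. The
numerators of the coefficients of $Jf$ and $\tilde J^*f$ are at most
$\kappa_n^{-1/2}(\kappa_n+|z_m|)|f|_n$ in modulus. So these coefficients are bounded by
$C\kappa_n^{-1/2}|\kappa_n-z_m|^{-1}|f|_n$. It remains to note that
\[
\frac1{\kappa_n}\sum_{m\ne0}\frac1{|\kappa_n-z_m|^2}
\le\frac1{\kappa_n}\sum_{m\ne0}\frac1{(\kappa_n-\nu)^2+\pi^2m^2}
\le\frac C{\kappa_n(1+|\kappa_n-\nu|)}\le\frac C\nu .\qedhere
\]
\end{proof}

\subsection{Existence of cuts}
\begin{definition}
A number $\nu\ge\nu_*$ is a \emph{$K$-cut} if
\[
\inf_n|\kappa_n-\nu|\ge\frac\eta{K\nu}\qquad\text{and}\qquad
\|S(\nu+iy)^{-1}\|\le\frac K{\eta+\nu|y|}\quad\text{for }|y|\le\pi .
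\]
\end{definition}

The next lemma adapts the artificial gap of Markus and Matsaev to the family $S(z)$.

\begin{lemma}\label{lemm:cut}
Let $s$ be large and $\gamma:=\eta(s)/s$. Suppose that the window
$[s-20\gamma,s+20\gamma]$ contains at most $r$ of the $\kappa_n$. Then
$[s-\gamma,s+\gamma]$ contains a $K$-cut with $K=\exp(C(r+1)^2)$, where $C$ does not
depend on $s$ and $r$.
\end{lemma}

\begin{proof}
Let $\Theta\psi_n:=((s+20\gamma)^2-\lambda_n)\psi_n$ if $\kappa_n$ lies in the window,
and $\Theta\psi_n:=0$ otherwise. Then $\Theta$ has rank at most $r$ and norm at most
$80\eta(s)$. Put $z=s+\gamma\zeta$ with $|\zeta|\le12$. The spectrum of $A_0+\Theta$ has
distance at least $7\eta(s)$ from $z^2$, and $\|E(z)\|\le2\eta(s)$. Hence
$\|(S+\Theta)^{-1}\|\le1/\eta(s)$, and
\[
S=(I-\Xi)(S+\Theta),\qquad\Xi:=\Theta(S+\Theta)^{-1},\qquad\|\Xi\|\le80 .
\]
The function $h(\zeta):=\det(I-\Xi)$ is holomorphic with $|h|\le81^r$. At $\zeta=2i$
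estimate \eqref{eq:offaxis} applies and $1/h=\det(I+\Theta S^{-1})$, so
$|h(2i)|\ge81^{-r}$.

By Jensen's formula in the disc $|\zeta-2i|\le10$, the function $h$ has at most $Cr$
zeros in $|\zeta-2i|\le8$. Write $h=h_0h_1$, where $h_0$ is the monic polynomial with
these zeros. Then $|h_1|\le81^r$ by the maximum principle, and $|h_1(2i)|\ge C^{-r}$.
Harnack's inequality for $\log(81^r/|h_1|)$ gives $|h_1|\ge C^{-r}$ for
$|\zeta-2i|\le5$.

Choose $\xi\in[-1,1]$ at distance at least $c/(r+1)$ from the real parts of the zeros of
$h_0$ and from the numbers $(\kappa_n-s)/\gamma$. On the segment $\Re\zeta=\xi$,
$|\Im\zeta|\le2$ we obtain $|h|\ge\exp(-C(r+1)^2)$. The operator $I-\Xi$ is the identity
on the orthogonal complement of a reducing subspace of dimension at most $2r$. Therefore
$\|(I-\Xi)^{-1}\|\le81^{2r}/|h|$, and $\|S^{-1}\|\le\exp(C(r+1)^2)/\eta(s)$ on the
segment. For $|\Im\zeta|\ge2$ we use \eqref{eq:offaxis}. Thus $s+\gamma\xi$ is the
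required cut.
\end{proof}

\section{Properties of the spectral projections}\label{sec:projections}

\begin{proposition}[unconditional bound]\label{prop:sum}
Let $\nu_1<\nu_2<\cdots$ be $K$-cuts with a common $K$, and assume that
$\inf_k(\nu_{k+1}-\nu_k)>0$. Let $P_k$ be the spectral projection of $\cT$ onto $V_k$.
Then the finite sums $\sum_k\pm P_k$ are uniformly bounded on $V$.
\end{proposition}

\begin{proof}
It suffices to consider $k\ge1$ and to work on $\Ve$. Let $\Gamma_k$ be the boundary of
the rectangle $\nu_k<\nu<\nu_{k+1}$, $|y|<\pi$, and let $\Gamma:=\bigcup_k\Gamma_k$. Put
\[
\bP_k:=-\frac1{2\pi i}\oint_{\Gamma_k}\cG\,dz,\qquad
\bP_k^0:=-\frac1{2\pi i}\oint_{\Gamma_k}\cG_0\,dz .
\]
There are no poles on $\Gamma$, and $\cC P_k=\bP_k\cC$ by \eqref{eq:resolvent}. By
\eqref{eq:G0}, the $\bP_k^0$ are mutually orthogonal, self-adjoint projections. So it is
enough to prove
\begin{equation}\label{eq:sum}
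\sum_k|\langle(\bP_k-\bP_k^0)f,g\rangle|\le C\|f\|\,\|g\|,\qquad f,g\in\bH .
\end{equation}

The family $\tilde J\Pi_1T_1\Pi_1J$ is holomorphic on $\Omega$. In the integral for
$\bP_k-\bP_k^0$ we may therefore replace $\cG-\cG_0$ by
\[
\mathcal N:=\tilde J\big(\Pi_0E\Pi_0+\Pi_0T_1\Pi_1+\Pi_1T_1\Pi_0\big)J
+\tilde JT_1S^{-1}\Pi_0T_1J,
\]
see \eqref{eq:G} and \eqref{eq:T}. Introduce the weights
\[
\rho(z):=\eta+\nu^{1/2}|y|,\qquad
N_f(z):=\rho^{1/2}a_f+(\rho\nu)^{-1/2}\|f\| .
\]
On $\Gamma$ we have $\|E\|\le\rho$ and $\|S^{-1}\|\le C/\rho$. Lemma \ref{lemm:J} gives
\[
\|\Pi_0T_1Jf\|\le C(\rho a_f+\nu^{-1/2}\|f\|)=C\rho^{1/2}N_f ,
\]
and likewise $\|\Pi_0T_1^*\tilde J^*g\|\le C\rho^{1/2}N_g$. So the last term of
$\mathcal N$ contributes at most $CN_fN_g$ to $|\langle\mathcal Nf,g\rangle|$. The other
three contribute at most
\[
C\big(\rho a_fa_g+\nu^{-1/2}\|f\|a_g+\nu^{-1/2}a_f\|g\|\big)\le CN_fN_g .
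\]
By the Cauchy--Schwarz inequality, \eqref{eq:sum} follows from
$\int_\Gamma N_f^2\,|dz|\le C\|f\|^2$. In view of the definition of $a_f$, we need
\begin{equation}\label{eq:integrals}
\int_\Gamma\frac{|dz|}{\rho\nu}<\infty\qquad\text{and}\qquad
\int_\Gamma\frac{\rho\,|dz|}{|\kappa_n-z|^2}\le C\kappa_n\quad\text{for all }n .
\end{equation}

The first integrand is $O(\nu^{-3/2})$ on the horizontal parts of $\Gamma$. Since
$\eta\ge1/\nu$, the segment at $\nu_k$ contributes $O(\nu_k^{-3/2}\log\nu_k)$. This is
summable because the cuts are separated.

On the horizontal parts, and on the segments with $|\nu_k-\kappa_n|\ge1$, the second
integrand is at most $C\nu^{1/2}(1+|\nu-\kappa_n|)^{-2}$. These parts contribute
$O(\kappa_n^{1/2})$. A bounded number of segments remains. For them
$\ell:=|\nu_k-\kappa_n|$ satisfies $\eta/(K\nu_k)\le\ell<1$, and
\[
\int_{-\pi}^\pi\frac{\eta+\nu_k^{1/2}|y|}{\ell^2+y^2}\,dy
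\le\frac{\pi\eta}\ell+\nu_k^{1/2}\log\Big(1+\frac{\pi^2}{\ell^2}\Big)\le C\kappa_n .
\]
This proves \eqref{eq:integrals}.
\end{proof}

\begin{proposition}[completeness]\label{prop:complete}
For every $d$ the Floquet modes with positive decay rate span a dense subspace of $\Ve$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemm:resolvent}, each bounded functional on $\Ve$ has the form
$\langle\cC\,\cdot,g\rangle$ with $g\in\bH$. Suppose that it vanishes on all modes, and
let $v\in\Ve$. The principal parts of the resolvent of $\cT$ take values in the root
spaces. Hence
\[
\Phi(z):=\langle\cC(I-e^z\cT)^{-1}v,g\rangle=\langle\cG(z)\cC v,g\rangle
\]
is an entire function of $e^z$, with value $\langle\cC v,g\rangle$ at $e^z=0$.

On the half-lines $y=\pm\pi$ we have $a_f\le C\nu^{-1/2}\|f\|$, and $T$ is bounded by
\eqref{eq:T} and \eqref{eq:offaxis}. Thus $\|\cG-\cG_0\|\le C/\nu$ there. By
\eqref{eq:G0}, $\cG_0(\nu\pm i\pi)$ is bounded and tends strongly to $0$. Therefore
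$\Phi(\nu\pm i\pi)\to0$ as $\nu\to\infty$.

Lemma \ref{lemm:cut} applies to every large $s$ with $r\le Cs^d$. It provides vertical
segments across $\Omega$, tending to infinity, on which $|\Phi|\le\exp(C\nu^{2d})$. Apply
the maximum principle to $\Phi(z)\exp(-\epsilon e^{z/4})$ in the rectangles ending at
these segments, and then let $\epsilon\to0$. This shows that $\Phi$ is bounded in
$\Omega$. By Liouville's theorem $\Phi$ is constant, so $\langle\cC v,g\rangle=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{theo:main}]
Part 1 follows from Proposition \ref{prop:complete}.

Suppose that $(\nu_k)$ satisfies the assumptions of Proposition \ref{prop:sum}. For finite
sums with $v_k\in V_k$, the norms $\|\sum\pm v_k\|$ and $\|\sum v_k\|$ are then uniformly
comparable. Averaging the squares over the signs shows that $\|\sum v_k\|^2$ is
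comparable to $\sum\|v_k\|^2$. By part 1, $(V_k)$ is a Riesz basis with parentheses. It
remains to choose the cuts.

The assumption of part 2 says that $d\le2+p$. An interval $I\subset[\nu,2\nu]$ of length
at least $1/2$ contains at most $C\nu^d$ of the $\kappa_n$. It also contains at least
$c|I|\nu^{1+p}$ disjoint windows of the kind used in Lemma \ref{lemm:cut}. For one of
them
\[
r\le C\nu^{d-1-p}/|I| .
\]
If $I=[2^j,\frac32\,2^j]$, this bound is uniform in $j$. Thus all these intervals with
large $j$ contain $K$-cuts with a common $K$, and $\nu_{k+1}\le3\nu_k$. If $d\le1+p$, the
same holds for $I=[j,j+\frac12]$, and $\nu_{k+1}\le\nu_k+2$. This proves part 2.

For $\Sigma=(0,L)$ the distinct eigenvalues of $A^{1/2}$ are uniformly separated. The
positive ones are double if $\beta\in\{0,\pi\}$ and simple in all other cases. Take for
$\nu_k$ the midpoints between consecutive ones, starting far out. The $\kappa_n$ differ
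from the eigenvalues of $A^{1/2}$ by $O(1/\kappa_n)$, so $\|B_0(z)^{-1}\|\le C/\nu$ on
$\Gamma$. By \eqref{eq:E} the $\nu_k$ are $K$-cuts with a common $K$. As in \cite{HS}, we
apply (F1) to $B_0-sQ$, $0\le s\le1$. Together with (F3) this shows that $\dim V_k$ is the
number of $\kappa_n$ in $(\nu_k,\nu_{k+1})$, which proves part 3.

Part 4 follows because the isomorphism $\tau$ intertwines $\cT$ and $\mathcal R$.
\end{proof}

\section{Nearly parallel Floquet modes}\label{sec:parallel}
We turn to Theorem \ref{theo:sharp}. Write $W=\omega^2+U$ with $\|U\|_\infty\le1$. Let
$\kappa^2$ be an eigenvalue of $A-\omega^2$ at distance at least $c_0\kappa$ from the rest
of the spectrum, where $\kappa>0$. Let $\cE\subset H\subset\cH$ be its eigenspace and
$\Pi$ the orthogonal projection of $\cH$ onto $\cE$. Let $G_z$ be the inverse of
$-(\partial_t-z)^2+A-\omega^2$ on $\cH\ominus\cE$, extended by zero on $\cE$. Near
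$z=\kappa$ we use the variable $\zeta:=z^2-\kappa^2$.

\begin{lemma}\label{lemm:matrix}
For large $\kappa$ there is a holomorphic family of operators on $\cE$,
\begin{equation}\label{eq:F}
F(\zeta)=\Pi U\Pi+\Pi UG_\kappa U\Pi+O(\kappa^{-2}),\qquad|\zeta|\le2,
\end{equation}
such that the exponents with $|\zeta|\le2$ are, with multiplicity, the zeros of
$\det(\zeta+F(\zeta))$. The eigenmodes $v$ correspond linearly and bijectively to the
nonzero vectors $\phi\in\ker(\zeta+F(\zeta))$, and
\[
\|v-e^{-\kappa t}\phi\|_X\le C\kappa^{-1/2}\|e^{-\kappa t}\phi\|_X .
\]
All constants depend only on $c_0$ and $\omega$.
\end{lemma}

\begin{proof}
We have $|z-\kappa|\le2/\kappa$. The diagonal entries of the operator inverted by $G_z$
have modulus at least $c\kappa(1+|m|)$, by the gap assumption for $m=0$ and as in
\eqref{eq:thomas} for $m\ne0$. They change by $O(1+|m|)$ when $z$ is replaced by
$\kappa$. Hence $G_z=O(\kappa^{-1})$ and $G_z-G_\kappa=O(\kappa^{-2})$. The Schur
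complement of $B(z)$ on $\cE$ is $-\zeta-F(\zeta)$ with $F:=\Pi U(I-G_zU)^{-1}\Pi$. This
gives \eqref{eq:F}, and (F2) and (F3) give the statement on exponents.

The eigenmode belonging to $\phi$ is $e^{-zt}(\phi+u)$, where $u=G_zU(\phi+u)$. Thus
$\|u\|\le C\|\phi\|/\kappa$. Testing the differential equation for $u$ with $u$ gives
$\|\nabla u\|\le C\|\phi\|$, so $\|e^{-zt}u\|_X\le C\|\phi\|$. Finally,
$\|(e^{-zt}-e^{-\kappa t})\phi\|_X\le C\|\phi\|$, whereas
\[
\|e^{-\kappa t}\phi\|_X^2=\Big(\kappa+\frac{1+\omega^2}{2\kappa}\Big)\|\phi\|^2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{coro:parallel}
Consider a family of such problems with $\dim\cE=2$ and $\kappa\to\infty$. Suppose that
$F(\zeta)=F_0+o(g)$ uniformly in $\zeta$, where the matrix $F_0$ has distance at least
$g>0$ from the multiples of the identity. Then, for large $\kappa$, each exponent with
$|\zeta|\le2$ has a one-dimensional eigenspace. If two of them satisfy
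$\zeta_1-\zeta_2=o(g)$, they have eigenmodes of norm $1$ with $\|v_1-v_2\|_X\to0$.
\end{corollary}

\begin{proof}
The singular matrices $\zeta_i+F(\zeta_i)$ have norm at least $g/2$, and hence rank one.
If they differ by $o(g)$, the angle between their kernels tends to $0$. Now apply Lemma
\ref{lemm:matrix}.
\end{proof}

Two further observations will be used repeatedly. First, if $W$ and the lateral
conditions are real, the exponents are symmetric under complex conjugation. Second,
suppose that $V$ has a basis with parentheses whose members are spanned by Floquet
modes. Its partial sum projections are uniformly bounded, by Banach's theorem. They
commute with the spectral projection of each nonzero eigenvalue of $\cT$, because this
projection leaves every member invariant. Consequently
\begin{equation}\label{eq:zeroone}
\text{they act as $0$ or $1$ on the eigenmode of any simple exponent.}
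\end{equation}

\section{Cross sections of dimension $d\ge4$}\label{sec:rooms}
All lateral conditions in this section are Dirichlet conditions. The cross section will
consist of small rooms joined by thin tubes. The $n$th room carries two nearly parallel
modes $a_n$ and $b_n$, and a resonance mixes $b_n$ with $a_{n+1}$. No bounded sequence of
projections can break the resulting infinite chain.

\subsection{The rooms}
The box $R:=(0,\pi)^2\times(0,\pi/2)^{d-2}$ has lowest eigenvalue $\mu_0=4d-6$, with real
normalized eigenfunction $\phi_0$. The next eigenvalue $\mu_1=4d-3$ is double, with
orthonormal eigenfunctions $\phi_i=2\phi_0\cos x_i$, $i=1,2$. Put
\[
\ell_n:=n^{3/5},\qquad\delta_n:=\ell_{n+1}-\ell_n,\qquad
\cS_n:=\{z:\Re z>0,\ |z^2-\ell_n|<\delta_n/10\}.
\]
The sets $\cS_n$ are disjoint. For $n\ge n_0$, with $n_0$ large, let $R_n$ be a translate
of $r_nR$, where $r_n^2:=\mu_1/(\ell_n+\omega^2)$.

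We place the rooms with $2^i\le n<2^{i+1}$ in the interiors of distinct cells of a grid of
mesh $h_i=C2^{-3i/10}$. They fit into a layer over $(0,1)^{d-1}$ of thickness
$O(2^ih_i^d+h_i)$. These thicknesses are summable because $d\ge4$. Stacking the layers, we
obtain a bounded open box $\cO$ in which the closed rooms form a disjoint, locally finite
family. Any two rooms can be joined by a polygonal arc in $\cO$ which avoids all other
closed rooms.

\begin{lemma}\label{lemm:room}
Let $z_a\in\cS_n$ and $z_b\in\cS_{n+1}$ be real. There is a real
$U_n\in C_c^\infty(\TT\times R_n)$ with $\|U_n\|_\infty\le Cn^{-1/40}$ such that, for the
cross section $R_n$ and $W=\omega^2+U_n$, the numbers $z_a$ and $z_b$ are simple exponents
and the only exponents in $\cS_{n_0}\cup\dots\cup\cS_{n+1}$. They have real eigenmodes
$a_n$ and $b_n$ of norm $1$ with $\|a_n-b_n\|_X\to0$ as $n\to\infty$, uniformly in $z_a$
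and $z_b$.
\end{lemma}

\begin{proof}
The functions $\phi_0^2,\phi_1^2,\phi_2^2,\phi_1\phi_2$ are linearly independent. So there
is a linear map which assigns to a real symmetric $2\times2$ matrix $Z$ and a number
$\sigma\in\R$ a real function $\chi_{Z,\sigma}\in C_c^\infty(R)$ with
\[
\int\chi_{Z,\sigma}\phi_i\phi_j=Z_{ij}\quad(i,j=1,2),\qquad
\int\chi_{Z,\sigma}\phi_0^2=\sigma .
\]
We transplant these functions to $R_n$ by dilation and translation. Put
$\kappa:=n^{3/10}$, $\delta:=\delta_n$, $g:=n^{-7/20}$ and $\alpha:=(4\pi\kappa g)^{1/2}$.
Since $\delta$ is of order $n^{-2/5}$,
\[
\alpha=O(n^{-1/40}),\qquad\kappa^{-2}=o(\delta),\qquad\delta=o(g),\qquad
g\kappa^{-2}=o(\delta^2).
\]
With $Z_1:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$Z_2:=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ we define
\begin{gather*}
U_n:=\alpha\big(\chi_{Z_1,0}\cos2\pi t+\chi_{Z_2,0}\sin2\pi t\big)+\chi_{Z,\sigma},\\
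Z:=-\tfrac12(s_1+s_2)\delta I+\big(g^2+\tfrac14(s_2-s_1)^2\delta^2\big)^{1/2}Z_1 .
\end{gather*}
The parameters $|s_1|\le\frac14$, $|s_2-1|\le\frac14$ and $\sigma=O(\delta)$ are still to
be chosen.

Apply Lemma \ref{lemm:matrix} to the double eigenvalue $\kappa^2=\ell_n$ of $A-\omega^2$.
The first term in \eqref{eq:F} is $Z$. The other eigenvalues are at distance at least
$c\kappa^2$, so their eigenspaces contribute $O(\kappa^{-2})$ to the second term. On
$e^{\pm2\pi it}\cE$ the operator $G_\kappa$ equals $(4\pi^2\pm4\pi i\kappa)^{-1}$, and the
Fourier coefficients of $U_n$ of order $\pm1$ compress to $\frac\alpha2(Z_1\mp iZ_2)$ on
$\cE$. Therefore
\[
F=Z+\frac{\alpha^2}{8\pi\kappa}[Z_2,Z_1]+O(\kappa^{-2})
=Z+g\begin{pmatrix}0&1\\-1&0\end{pmatrix}+O(\kappa^{-2}).
\]
All zeros of $\det(\zeta+F)$ are $O(g)$, and in this range
\[
\det(\zeta+F)=(\zeta-s_1\delta)(\zeta-s_2\delta)+o(\delta^2).
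\]
By Rouch\'e's theorem there are exactly two zeros, $\zeta_i=(s_i+o(1))\delta$. They are
simple, real by symmetry, and continuous in $(s_1,s_2)$. The numbers
$(z_a^2-\ell_n)/\delta$ and $(z_b^2-\ell_n)/\delta$ lie within $\frac1{10}$ of $0$ and $1$.
So Brouwer's fixed point theorem provides $(s_1,s_2)$ for which the exponents are $z_a$
and $z_b$. Corollary \ref{coro:parallel} gives the statement on the eigenmodes.

The lowest eigenvalue $\ell^0$ of $A-\omega^2$ is comparable to $\ell_n$. For it Lemma
\ref{lemm:matrix} gives $F=\sigma+O(\kappa^{-2})$, and hence a single exponent, with
$z^2=\ell^0-\sigma+O(\kappa^{-2})$. We fix $\sigma$, before choosing $s_1$ and $s_2$, so
that $\ell^0-\sigma$ is the nearest midpoint of an interval $[\ell_j,\ell_{j+1}]$. Then
this exponent lies in none of the sets $\cS_j$. Finally, by the Neumann series, any
exponent $z\in\cS_{n_0}\cup\dots\cup\cS_{n+1}$ satisfies $|z^2-\lambda|\le1$ for an
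eigenvalue $\lambda$ of $A-\omega^2$. This eigenvalue can only be $\ell^0$ or $\ell_n$.
\end{proof}

\subsection{Perturbation of the waveguide}
A \emph{guide} is a pair $(\Sigma,W)$ with $\Sigma\subset\cO$ open and $W$ real and
continuous on $\TT\times\overline\cO$. We extend its decaying modes by zero and regard
them as elements of $H^1((0,\infty)\times\cO)$, where $\cT$ is a fixed bounded operator.
Let $O_\Sigma$ be the orthogonal projection of $H_0^1(\TT\times\cO)$ onto
$H_0^1(\TT\times\Sigma)$. We say that guides \emph{converge} if the coefficients converge
uniformly and the projections $O_\Sigma$ converge strongly.

Increasing open sets converge to their union in this sense. Also, if $N_\epsilon$ is the
$\epsilon$-neighborhood of a polygonal arc in $\cO$, then $\Sigma\cup N_\epsilon$ converges
to $\Sigma$ as $\epsilon\downarrow0$ (compare \cite{RT}). To see this, let $u$ belong to all
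the spaces $H_0^1(\TT\times(\Sigma\cup N_\epsilon))$. By truncation we may assume that $u$
is bounded. The arc has codimension at least $3$, so there are smooth functions
$0\le\chi_i\le1$ which vanish near it and tend to $1$ in $H^1(\cO)$. Then
$\chi_iu\in H_0^1(\TT\times\Sigma)$ and $\chi_iu\to u$.

In what follows $\cD$ is an open disc centered on the real axis, with closure in
$\{\Re z>0,\ |\Im z|<\pi\}$. We write $Y$ for the span of the modes with exponent in $\cD$.

\begin{lemma}\label{lemm:continuity}
At a guide with no exponent on $\partial\cD$, the exponents in $\cD$, counted with
multiplicity, and the space $Y$ depend continuously on the guide. For fixed $\Sigma$, the
characteristic polynomial of $\cT|_Y$ depends analytically on $W$.
\end{lemma}

\begin{proof}
Let $\mathcal K(z,W)$ be the compact operator in $H_0^1(\TT\times\cO)$ defined by the form
$\langle(1+z^2-2z\partial_t+W)u,w\rangle_{L^2}$. The family $I-O_\Sigma\mathcal K(z,W)$ has
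the same characteristic values and Jordan chains as $B(z)$. By compactness it depends
continuously on the guide in the operator norm, uniformly for $z\in\overline\cD$. The claim
on the exponents follows from (F1). By (F3), $Y$ has a basis of the form
\[
\oint_{\partial\cD}e^{-zt}\big(I-O_\Sigma\mathcal K(z,W)\big)^{-1}F_j(z)\,dz
\]
with polynomials $F_j$. For fixed $F_j$ these integrals are continuous in the guide and
analytic in $W$. They remain a basis because $\dim Y$ is locally constant.
\end{proof}

The space $Y$ is invariant under conjugation. We obtain real, continuously varying bases
of $Y$ by projecting fixed real vectors orthogonally onto it, and we write $M$ for the
matrix of $\cT|_Y$ in such a basis. In the case $\dim Y=2$ we are interested in the condition
\begin{equation}\label{eq:mix}
|M_{12}|+|M_{21}|>|M_{11}-M_{22}| .
\end{equation}
The next lemma uses unique continuation in the way familiar from proofs of generic
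simplicity of eigenvalues \cite{Uhlenbeck}.

\begin{lemma}\label{lemm:first}
Let $\Sigma$ be connected, let $\partial\cD$ contain no exponent, and suppose that $\cT$ acts
on $Y$ as a scalar $e^{-z}$ with $z$ real.
\begin{enumerate}
\item If $\dim Y=1$, there is a real $\chi\in C_c^\infty(\TT\times\Sigma)$ such that, for the
coefficient $W+s\chi$, the derivative of $M$ at $s=0$ is not zero.
\item If $\dim Y=2$, there are arbitrarily small real $\chi\in C_c^\infty(\TT\times\Sigma)$
such that \eqref{eq:mix} holds for the coefficient $W+\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y^*$ be the space of solutions $w=e^{zt}u^*$ with $u^*\in\ker B(-z)$. Since
$B(-z)=B(z)^*$, we have $\dim Y^*=\dim Y$. For $v=e^{-zt}u\in Y$ and $w\in Y^*$ the bilinear
form
\[
q(v,w):=\int_\Sigma(w\,\partial_tv-v\,\partial_tw)\,dx
\]
does not depend on $t$. Averaging over a period gives
$q(v,w)=\int_{\TT\times\Sigma}u^*B'(z)u$. If this vanished for some $u\ne0$ and all $u^*$,
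the Fredholm alternative would give a Jordan chain of length two, contrary to the
assumption. So, for the basis $(e_j)$ of $Y$, there is a real basis $(w_i)$ of $Y^*$ with
$q(e_j,w_i)=-e^{-z}\delta_{ij}$.

Let $e_j^s$ and $M^s$ be the basis and the matrix for $W+s\chi$. Then
$\frac d{dt}q(e_j^s,w_i)=-s\int_\Sigma\chi w_ie_j^s$. Integration over $(0,1)$ gives
\[
e^z\sum_l(M^s-e^{-z}I)_{lj}\,q(e_l^s,w_i)\big|_{t=0}
=-s\int_0^1\!\!\int_\Sigma\chi w_ie_j^s .
\]
The $e_j^s$ and their Cauchy data converge as $s\to0$. Hence
\[
M^s_{ij}=e^{-z}\delta_{ij}+s\int_{\TT\times\Sigma}\chi\,w_ie_j+o(s).
\]
Solutions are continuous in $\R\times\Sigma$, and a nonzero solution cannot vanish on an
open subset of this connected set \cite{JK}. So the product of two nonzero solutions is not
identically zero. This proves part 1.

Suppose that part 2 fails, and put $h:=w_1e_1-w_2e_2$. Then
$|\int\chi w_1e_2|+|\int\chi w_2e_1|\le|\int\chi h|$ for all real $\chi$. It follows that
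$w_1e_2=c_1h$ and $w_2e_1=c_2h$ with constants $c_1,c_2$. But then
\[
(w_1+\lambda w_2)(\lambda e_1-e_2)=(c_2\lambda^2+\lambda-c_1)h
\]
vanishes identically for some $\lambda\in\C$, a contradiction.
\end{proof}

\subsection{The chain}
Let $b,a$ be real orthonormal vectors and $\epsilon\le\frac1{10}$. We say that $\cD$
\emph{links $b$ to $a$ with accuracy $\epsilon$} if the following holds. There is no exponent
on $\partial\cD$, and there are exactly two in $\cD$, both simple. The vectors $b$ and $a$
have distance less than $\epsilon$ from $Y$, and \eqref{eq:mix} holds in the basis formed by
their projections onto $Y$. By Lemma \ref{lemm:continuity} this is an open condition on the
guide.

\begin{proposition}\label{prop:chain}
There are vectors $a_n,b_n$ as in Lemma \ref{lemm:room}, a guide $(\Sigma,W)$ with $\Sigma$
connected and $\|W-\omega^2\|_\infty\le Cn_0^{-1/40}$, and discs $\cD_j\subset\cS_j$ such
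that $\cD_j$ links $b_{j-1}$ to $a_j$ with accuracy $1/j$ for every $j>n_0$.
\end{proposition}

\begin{proof}
We construct guides $(\Sigma_n,W_n)$, $n\ge n_0$, with increasing cross sections and the
following properties.
\begin{itemize}
\item[(a)] $\Sigma_n$ is connected and contains $R_{n_0},\dots,R_n$, its closure misses the
later closed rooms, and $W_n-\omega^2$ is supported in $\TT\times\Sigma_n$.
\item[(b)] For $n_0<j\le n$ a disc $\cD_j$ with closure in $\cS_j$ links $b_{j-1}$ to $a_j$
with accuracy $1/j$.
\item[(c)] There is a simple real exponent in $\cS_{n+1}$ whose eigenspace has distance less
than $1/(n+1)$ from $b_n$.
\end{itemize}
For $n=n_0$ we take a single room from Lemma \ref{lemm:room}.

\emph{Adding a room.} Let $z_a$ be the exponent in (c). Choose a real $z_b\in\cS_{n+2}$ which
is not an exponent of $(\Sigma_n,W_n)$, and apply Lemma \ref{lemm:room} to $R_{n+1}$. Put
$\Sigma':=\Sigma_n\cup R_{n+1}$ and $W':=W_n+U_{n+1}$. This guide is the orthogonal sum of
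the old guide and the new room. The links in (b) are unchanged, (c) holds for $n+1$, and
$z_a$ is a double exponent. Choose a disc $\cD_{n+1}$ centered at $z_a$ whose closure lies in
$\cS_{n+1}$ and contains no other exponent. Let $M$ be the matrix for this disc in the basis
obtained from $b_n$ and $a_{n+1}$.

Apply part 1 of Lemma \ref{lemm:first} to the new room, which gives
$\chi\in C_c^\infty(\TT\times R_{n+1})$. For the guide $(\Sigma',W'+s\chi)$ the matrix $M$ is
diagonal and $M_{11}$ does not depend on $s$. Hence, for any small $s_0>0$, the difference
$M_{11}-M_{22}$ has opposite signs at $s=\pm s_0$, and the discriminant of $M$ is not zero at
$s_0$.

\emph{Adding a tube.} Join $R_n$ to $R_{n+1}$ by an arc which avoids the other closed rooms,
and put $\Sigma_{n+1}:=\Sigma'\cup N_\epsilon$. For small $\epsilon$, Lemma
\ref{lemm:continuity} shows that $M$ is still defined for $|s|\le s_0$ and keeps the two
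properties just stated. So $M_{11}=M_{22}$ for some $s_1\in(-s_0,s_0)$. If $M$ is not scalar
there, then \eqref{eq:mix} holds, and we put $\chi_1:=0$. Otherwise part 2 of Lemma
\ref{lemm:first} gives an arbitrarily small $\chi_1$ such that \eqref{eq:mix} holds for
$W'+s_1\chi+\chi_1$. The discriminant for $W'+s\chi+\chi_1$ is analytic in $s\in[-s_0,s_0]$
and not zero at $s_0$. After a slight change of $s_1$ the two exponents are therefore
distinct. We put $W_{n+1}:=W'+s_1\chi+\chi_1$. By choosing $s_0$, $\epsilon$ and $\chi_1$
small, in this order, we make the new guide as close to $(\Sigma',W')$ as we please. Then
(a)--(c) hold for $n+1$.

\emph{The limit.} When the $j$th link is created, fix $\gamma_j>0$ such that a change of its
exponents and of its space $Y$ by at most $\gamma_j$ preserves all strict inequalities and
keeps the exponents distinct and in a fixed smaller disc. In the step from $n$ to $n+1$ we
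require $\|W_{n+1}-W'\|_\infty\le2^{-n}$, and that the data of each link $j\le n$ change by at
most $2^{-n}\gamma_j$. The $U_n$ have disjoint supports and tend to zero. So $W_n$ converges
uniformly to a function $W$ with the stated bound, and the guides converge to $(\Sigma,W)$
with $\Sigma:=\bigcup_n\Sigma_n$. By (F1), every exponent of the limit in $\cD_j$ is a limit
of exponents of the guides $(\Sigma_n,W_n)$, and thus lies in the closure of the smaller disc.
After shrinking $\cD_j$ slightly we can apply Lemma \ref{lemm:continuity} at the limit. It
shows that every link persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}, part 1]
Take the guide of Proposition \ref{prop:chain}. Let $Y_j\subset V$ be the space of the $j$th
link, with basis $b_{j-1}',a_j'$ and matrix $M^{(j)}$. Suppose that a basis with parentheses
exists, and let $P$ be any of its partial sum projections. By \eqref{eq:zeroone}, $P$ acts on
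$Y_j$ by a projection matrix $P^{(j)}$ which commutes with $M^{(j)}$. Below, $o(1)$ refers to
$j\to\infty$ and is uniform in $P$.

The entries of $P^{(j)}$ are bounded, and $\|a_j'-b_j'\|\to0$. Therefore
\[
o(1)=P(a_j'-b_j')
=P^{(j)}_{12}b_{j-1}+\big(P^{(j)}_{22}-P^{(j+1)}_{11}\big)a_j-P^{(j+1)}_{21}a_{j+1}+o(1).
\]
The vectors $b_{j-1},a_j,a_{j+1}$ have disjoint supports and norm $1$. So the off-diagonal
entries of $P^{(j)}$ are $o(1)$, and $P^{(j)}_{22}-P^{(j+1)}_{11}=o(1)$.

If $P^{(j)}$ had rank one, then $|P^{(j)}_{11}-P^{(j)}_{22}|=1+o(1)$, and $M^{(j)}$ would be a
linear combination of $I$ and $P^{(j)}$. For large $j$ this contradicts \eqref{eq:mix}. Hence
there is $j_1$, independent of $P$, such that $P^{(j)}\in\{0,I\}$ and $P^{(j)}=P^{(j+1)}$ for
$j\ge j_1$. Since $P$ has finite rank, all these matrices are zero. Thus every partial sum
projection annihilates $Y_{j_1}$, although these projections converge strongly to the identity.
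\end{proof}

\section{Quasi-periodic boundary conditions}\label{sec:quasi}
Let $A$ be the operator on $(0,L)$ with $\beta\in\{0,\pi\}$. Put $k_*:=2\pi/L$ if $\beta=0$
and $k_*:=\pi/L$ if $\beta=\pi$, and let $k_j:=(2j^7+1)k_*$. Then $e^{\pm ik_jx}$ span an
eigenspace of $A$. For large $j_0$ and $0\le c_j\le Cj^{-11}$ we consider
\begin{equation}\label{eq:U}
U(t,x):=2\sum_{j\ge j_0}\big(j^{-2}\cos(2\pi t+2k_jx)+c_j\cos2k_jx\big).
\end{equation}
This function is real and continuous, and it is uniformly small if $j_0$ is large. To allow
for further transverse variables, we replace $A$ by $A+\mu$.

\begin{lemma}\label{lemm:wave}
Let $j\ge j_0$, $0\le\mu\le4k_j^2$ and $\kappa^2=k_j^2+\mu-\omega^2$, and put
$b:=j^{-4}/(4\pi\kappa)$. In the basis $e^{\pm ik_jx}$ the matrix of Lemma \ref{lemm:matrix} is
\[
F(\zeta)=\begin{pmatrix}ib&c_j\\c_j&-ib\end{pmatrix}+O(j^{-13}).
\]
The function $\det(\zeta+F)$ has exactly two zeros in $|\zeta|\le2$. Both are $O(j^{-11})$,
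and in this range
\begin{equation}\label{eq:det}
\det(\zeta+F)=\zeta^2+b^2-c_j^2+O(j^{-24}).
\end{equation}
\end{lemma}

\begin{proof}
Write $k=k_j$. The term $\Pi U\Pi$ gives the entries $c_j$. The second term of \eqref{eq:F} is
diagonal, because $2k$ is an odd multiple of $2k_*$, while the sum of two $x$-frequencies of
$U$ is an even multiple. Its entry for $e^{ikx}$ is
\[
\sum_{(m,l)\ne(0,-2k)}\frac{|U_{ml}|^2}{D(m,l)},\qquad
D(m,l):=2kl+4\pi im\kappa+l^2+4\pi^2m^2,
\]
where the sum runs over the nonzero coefficients $U_{ml}$ of $e^{2\pi imt+ilx}$ in $U$.

If $|l|\le k/2$, we combine $(m,l)$ with $(-m,-l)$. Both denominators have modulus at least
$k|l|$ and their sum is $O(l^2)$, so these terms contribute $O(k^{-2})$. If $|l|>k/2$ and
$l\ne-2k$, then $|l(2k+l)|\ge ck^2/j$, so these terms contribute $O(jk^{-2})=O(j^{-13})$. The
only remaining term is $(m,l)=(-1,-2k)$, and it equals
$j^{-4}/(4\pi^2-4\pi i\kappa)=ib+O(k^{-2})$. The entry for $e^{-ikx}$ is the complex conjugate.
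The other claims follow from $\|F\|=O(j^{-11})$ and Rouch\'e's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}, part 2]
Take $\mu=0$, write $b_j$ for the number $b$ of Lemma \ref{lemm:wave}, and put $c_j=s_jb_j$
with $s=(s_j)$ in the cube $\prod_{j\ge j_0}[0,2]$. Let $\zeta_1,\zeta_2$ be the two zeros
belonging to $j$, and put
\[
h_j(s):=(\zeta_1-\zeta_2)^2/b_j^2 .
\]
This number is real by symmetry. It is continuous in the product topology, because $U$ depends
continuously on $s$ in the uniform norm. By \eqref{eq:det}, $h_j=-4+o(1)$ if $s_j=0$ and
$h_j=12+o(1)$ if $s_j=2$, uniformly in the other coordinates.

Put $\vartheta_j:=0$ for even $j$ and $\vartheta_j:=1/j$ for odd $j$. Consider the map of the
cube which replaces each $s_j$ by the point of $[0,2]$ nearest to $s_j-h_j(s)+\vartheta_j$. By
the Schauder--Tychonoff theorem it has a fixed point. For large $j_0$ the signs of $h_j$ exclude
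$s_j\in\{0,2\}$ at this point, so $h_j(s)=\vartheta_j$ for all $j$.

Now apply Corollary \ref{coro:parallel} with $g=b_j$. For even $j$ we have a double exponent
with a one-dimensional eigenspace, that is, a Jordan block of size $2$. For odd $j$ we have two
simple exponents with normalized eigenmodes whose distance tends to $0$. If there were a Schauder
basis of Floquet modes, then by \eqref{eq:zeroone} these eigenmodes would be multiples of two
different basis vectors. This contradicts the uniform bound on the partial sum projections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}, part 3]
Let $\theta:=(2^{1/3},2^{2/3})$. We impose quasi-periodic conditions with phases $2\pi\theta_1$
and $2\pi\theta_2$ in $x_2$ and $x_3$, and periodic conditions in all other variables. Let
$U(t,x_1)$ be given by \eqref{eq:U} with $L=2\pi$, $\beta=0$ and $c_j:=j^{-4}/(8\pi k_{j-1})$.
Separation of $x_2,\dots,x_d$ leads to the problems of Lemma \ref{lemm:wave}, where $\mu$ is an
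eigenvalue of the Laplacian in these variables. By the three squares theorem, these eigenvalues
include
\[
\mu=|2m+\theta|^2+N,\qquad m\in\Z^2,\quad N>0,\quad N\equiv1\pmod4 .
\]

We claim that every large $\lambda$ lies within $C/\lambda$ of such a number. The field norm of
a nonzero element of $\Z[2^{1/3}]$ is a nonzero integer. Hence
$|m_0+m\cdot\theta|\ge c(1+|m|)^{-2}$ for $(m_0,m)\in\Z^3\setminus\{0\}$. The lattices
\[
\big\{\big(m/\Lambda,\ \Lambda^2(m_0+m\cdot\theta)\big):(m_0,m)\in\Z^3\big\},
\qquad\Lambda\ge1,
\]
therefore have covolume $1$ and no short nonzero vectors, uniformly in $\Lambda$. By
Minkowski's second theorem their covering radii are bounded. Taking for $\Lambda$ a small
multiple of $\sqrt\lambda$, we find $(m_0,m)$ with $|m|\le\sqrt\lambda/10$ and
\[
\big|4(m_0+m\cdot\theta)+1+|\theta|^2-\lambda\big|\le C/\lambda .
\]
The claim follows with $N:=4m_0+1-4|m|^2$.

Let $\nu$ be large, say $2k_j\le\nu\le2k_{j+1}$. By the claim we can choose $\mu\le4k_j^2$ such
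that $\kappa^2-\nu^2=O(j^{-14})$. The number
\[
c_j^2-b^2=c_j^2\big(1-4k_{j-1}^2/\kappa^2\big)
\]
is positive and comparable to $j^{-23}$. By \eqref{eq:det}, the two zeros are
$\zeta_\pm=\pm(c_j^2-b^2)^{1/2}(1+o(1))$, and they are real by symmetry. Since $j^{-23/2}$ is much
larger than $j^{-14}$, the corresponding exponents satisfy $z_-<\nu<z_+$. On the other hand,
$\zeta_+-\zeta_-=o(b)$. Corollary \ref{coro:parallel} gives eigenmodes $v_\pm$ of norm $1$ with
$\|v_--v_+\|_X\to0$ as $\nu\to\infty$. The spectral projection onto the modes with decay rate
below $\nu$ maps $v_--v_+$ to $v_-$, so its norm tends to infinity.
\end{proof}

\end{document}
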